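\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bbm,natbib}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ch}{\widehat{C}}
\newcommand{\ba}{\bar{\alpha}}
\newcommand{\One}[1]{\mathbbm{1}\{#1\}}
\newcommand{\Bin}{\operatorname{Bin}}
\allowdisplaybreaks

\title{Conditional predictive inference with $L^k$-coverage control:\\ exact normalization and optimal sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}

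\begin{document}
\maketitle

\begin{abstract}
We study the $L^k$-coverage criterion of Lee and Ren, which bounds the $L^k$-norm of the miscoverage rate weighted by a random function of the features. Their theorem controls a surrogate of this criterion, with an estimated normalizing constant, and their prediction set can be trivial until the sample size is exponential in $k$. We give a deterministic procedure that controls the criterion itself at level $\alpha$, for every distribution, every sample size $n$ and every real $k\ge1$. It calibrates an estimate of the $k$-th moment after the least favorable replacement of $\lceil k\rceil$ observations. If the weight functions take values in $[0,1]$ and have mean at least $\mu$, the set is nontrivial once $n$ is of order $k/(\alpha\mu)$, which is optimal, and for continuous scores the attained norm is within $O(k/(n\mu))$ of $\alpha$. We also find the sharp constant: as $\alpha\to0$, the critical sample size is $\Gamma(k+1)^{1/k}\kappa_*/\alpha$, where $\kappa_*$ is an explicit measure of the influence of one observation. Our procedure attains this constant for every integer $k$.
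\end{abstract}

\section{Introduction}

Given i.i.d.\ observations $(X_1,Y_1),\dots,(X_n,Y_n)$ and a new feature $X_{n+1}$, conformal prediction \citep{vovk2005} returns a set $\ch(X_{n+1})$ that misses $Y_{n+1}$ with probability at most $\alpha$. This probability averages over the new feature and over the sample, so it can hide poor coverage in parts of the feature space. For continuous features, requiring coverage at every feature value rules out useful sets \citep{vovk2012,barber2021}.

\citet{leeren2025} proposed an intermediate goal. One draws a weight function $f$, such as a kernel with a random center, and asks that the $f$-weighted miscoverage rate have $L^k$-norm at most $\alpha$. The larger $k$ is, the fewer functions can have a rate much above $\alpha$. Their results leave two gaps. First, the weighted rate has the unknown denominator $\E f(X)$, and their theorem concerns a version in which it is replaced by an estimate. Second, their method needs a sample size exponential in $k$, and they accordingly recommend $k=2$. In this work we close both gaps.

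\subsection{Notations}
We fix $\alpha\in(0,1)$ and a real number $k\ge1$, and put $K=\lceil k\rceil$. We write $[n]=\{1,\dots,n\}$ and $a_+=\max(a,0)$. The norm $\|T\|_k=(\E|T|^k)^{1/k}$ is taken over all the randomness in $T$, and $|C|$ is the Lebesgue measure of $C\subset\R$. Empty products equal one, and $\inf\emptyset=\infty$.

\subsection{Problem setup}
The calibration data $\D=(X_i,Y_i)_{i\in[n]}$ and the test point are i.i.d.\ from a distribution $P$ on $\X\times\Y$, where both spaces are standard Borel. A score $s:\X\times\Y\to\R$ is fitted on separate training data, on which we condition. Let $S_i=s(X_i,Y_i)$ and $C_t(x)=\{y:s(x,y)\le t\}$.

The user specifies a distribution $\Pi$ on a space $\F$ of functions $f:\X\to[0,1]$, with $(f,x)\mapsto f(x)$ measurable. The function-weighted conditional miscoverage rate is
\[
\ba_\D(f)=\frac{\E[f(X_{n+1})\One{Y_{n+1}\notin\ch(X_{n+1})}\mid\D,f]}{\mu_f},\qquad \mu_f=\int f(x)\,P_X(dx),
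\]
with $0/0=0$. It is unchanged when $f$ is rescaled, so bounded nonnegative functions may be normalized one at a time. We call a procedure \emph{valid} if, for $f\sim\Pi$ independent of $\D$,
\begin{equation}\label{eq:target}
\|\ba_\D(f)\|_k\le\alpha\qquad\text{for every distribution }P.
\end{equation}

\subsection{Overview of results and contributions}

\noindent\textbf{Validity with the true normalization.}
Theorem~\ref{thm:valid} establishes \eqref{eq:target} for every real $k\ge1$, with no condition on the complexity of $\F$, on the overlap between its functions, or on the means $\mu_f$. Estimated normalization cannot simply be ignored: the earlier procedure can have $\|\ba_\D(f)\|_2$ arbitrarily close to one (Proposition~\ref{prop:LR}).
\medskip

\noindent\textbf{Tightness.}
If $\mu_f\ge\mu$ for all $f$ and the scores are continuous, the attained norm is at least $\alpha-O(k/(n\mu))$. For local coverage over balls and fixed integer $k$, the gap is $O(1/n)$ as soon as the balls hold a large multiple of $\log n$ observations on average (Theorem~\ref{thm:tight}).
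\medskip

\noindent\textbf{Optimal sample size.}
We reduce the required sample size from order $k(\alpha\mu)^{-k}$ to order $k/(\alpha\mu)$, and show that no valid procedure improves on this order (Corollary~\ref{cor:minimax}). Theorem~\ref{thm:sharp} gives the exact constant as $\alpha\to0$, for every $k$, $\Pi$ and $P$ with $\inf_f\mu_f>0$.

\subsection{Related work}
The closest work is \citet{leeren2025}, which builds on the second-moment coverage of \citet{lee2023} for repeated measurements. \citet{shen2026} note that their framework for group symmetries extends to the same setting. Other relaxations of conditional coverage are studied by \citet{gibbs2025}, \citet{hore2023} and \citet{duchi2025}.

Two cases of \eqref{eq:target} are within reach of existing methods. For $k=1$ and indicators of \emph{disjoint} groups, it is attained by group-weighted conformal prediction with a level correction \citep{bb2024,bdb2026}. If $k$ is an integer and all $\mu_f$ are \emph{known}, the U-risk control of \citet{angelopoulos2024} applies. Its correction is at least $k/(n+k)$ times the bound on the loss and must fit below $\alpha^k$, so its sample size is again exponential in $k$. \citet{feldman2026} characterize the functionals of the law of one test loss that conformal risk control can handle. Our target instead averages powers of ratios of expectations over many functions.

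Several of our tools are borrowed. Rejection sampling of calibration data is used by \citet{park2022}. Maximizing a statistic over nearby datasets is familiar in differential privacy \citep{asi2020}, and stability under a change of one observation is used for risk control by \citet{angelopoulos2026}. For noninteger $k$, our estimator is derived from the Bernoulli factory for powers in \citet{mendo2019}, and our coupling is a relative of bounded size-bias couplings \citep{arratia2019}. The lower bounds use contamination in the manner of \citet{bahadur1956}.

\section{Inferential target}

\subsection{Background: calibration on blocks}
For integer $k$, \citet{leeren2025} divide the calibration data into $m=\lfloor n/k\rfloor$ blocks $I_1,\dots,I_m$ of size $k$, and the training features into $m'$ such blocks $I'_1,\dots,I'_{m'}$. They draw $f_1,\dots,f_m,f$ independently from $\Pi$ and set
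\[
\gamma(f)^k=\frac{1+\sum_{l=1}^{m'}\prod_{j\in I_l'}f(X_j')}{m'+1},\qquad
w_i=\frac{\prod_{j\in I_i}f_i(X_j)}{\gamma(f_i)^k},
\]
where we take their uniform bound on $\F$ to be one. Their threshold is the smallest $t\ge0$ such that
\begin{equation}\label{eq:LR}
\sum_{i=1}^m w_i\One{\min_{j\in I_i}S_j>t}+\gamma(f)^{-k}\le\alpha^k\sum_{i=1}^m w_i .
\end{equation}
Their Theorems 1 and 3 prove \eqref{eq:target} with the denominator $\mu_f$ replaced by $\gamma(f)$. They identify \eqref{eq:target} itself as the ``essential target''.

\subsection{The cost of blocks and of estimated normalization}
\begin{proposition}\label{prop:LR}
The procedure \eqref{eq:LR} has the following properties.
\begin{enumerate}
\item[(a)] If $\Pi$ is a point mass at $f$, its threshold is finite with probability at most $(n/k)(\alpha\mu_f)^k$.
\item[(b)] For $k=2$, any $\alpha$ and any training sample size, the supremum of $\|\ba_\D(f)\|_2$ over $n$, $P$, $\Pi$ and $s$ equals one.
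\end{enumerate}
\end{proposition}

Part (a) reflects the fact that a block is informative only if all its $k$ points receive weight. Part (b) arises because $\gamma(f)$ overestimates small means, so that rare groups are discounted. It does not contradict the theorem of Lee and Ren, which concerns the surrogate.

\section{Inference with \texorpdfstring{$L^k$}{Lk}-coverage control}

\subsection{Conditional predictive inference by replacement}
For integers $u,v\ge0$, define
\begin{equation}\label{eq:h}
h(u,v)=\prod_{l=u+1}^{u+v}\Big(1-\frac kl\Big)_+ .
\end{equation}
This estimates the $k$-th power of a miscoverage rate from $u$ uncovered and $v$ covered points. It is nondecreasing in $u$ and nonincreasing in $v$. For integer $k\le u+v$ it is the U-statistic $\binom uk/\binom{u+v}k$.

A \emph{marked sample} is a list $d=(x_i,e_i)_{i\in[n]}$, where $e_i\in\{0,1\}$ indicates miscoverage. Given $f$, accept the points independently, with acceptance indicators $A_i\sim\text{Bernoulli}(f(x_i))$, and let
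\[
U_f=\sum_i A_ie_i,\qquad V_f=\sum_i A_i(1-e_i),\qquad N_f=U_f+V_f .
\]
Writing $\E_A$ for the average over the $A_i$, we define\footnote{As a supremum of Borel functions over a Borel parameter, $H_j$ is upper semianalytic, hence universally measurable. We work with completed probability spaces.}
\begin{equation}\label{eq:H}
H(d)=\int\E_A\,h(U_f,V_f)\,\Pi(df),\qquad
H_j(d)=\sup\{H(d'):d'\text{ differs from }d\text{ in at most }j\text{ entries}\}.
\end{equation}
A replaced entry may have any feature and either mark. Finally, let $\D_t=(X_i,\One{S_i>t})_{i\in[n]}$ and
\[
t_j(\D)=\inf\{t\in\R:H_j(\D_t)\le\alpha^k\},\qquad \hat t=t_K(\D).
\]
The map $t\mapsto H_j(\D_t)$ is a nonincreasing, right-continuous step function, equal to one for $t<\min_iS_i$. Hence $t_j(\D)\in\{S_1,\dots,S_n,\infty\}$, and the infimum is attained when finite.

\begin{algorithm}[h]
\caption{Conditional predictive inference with $L^k$-coverage, by replacement}\label{alg:main}
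\KwIn{Score $s$, calibration data $\D$, test input $X_{n+1}$, level $\alpha$, exponent $k\ge1$, distribution $\Pi$.}
{\bf Step 1:} Compute the scores $S_1,\dots,S_n$ and set $K=\lceil k\rceil$.

{\bf Step 2:} For each $t\in\{S_1,\dots,S_n\}$, compute $H_K(\D_t)$ from \eqref{eq:h} and \eqref{eq:H}.

{\bf Step 3:} Let $\hat t$ be the smallest such $t$ with $H_K(\D_t)\le\alpha^k$, or $\infty$ if there is none.

\KwOut{Prediction set $\ch(X_{n+1})=C_{\hat t}(X_{n+1})$.}
\end{algorithm}

\subsection{Theoretical guarantees}
\begin{theorem}\label{thm:valid}
For every real $k\ge1$, every $n\ge1$, every $\Pi$ and every $P$, Algorithm~\ref{alg:main} satisfies $\|\ba_\D(f)\|_k\le\alpha$. The same holds for any threshold that is at least $\hat t$.
\end{theorem}

The proof is in Appendix~\ref{app:valid}. For integer $k$ the idea is as follows. Fix $f$, remove $k$ accepted points at random, and replace them with fresh draws from the $f$-weighted distribution. The new sample has the same law as the old one, and the removed points serve as $k$ independent test points for it. Since $N_f$ is unchanged, $\mu_f$ never enters. The exchange does disturb the counts of other functions, but the supremum in \eqref{eq:H} keeps the new threshold at or above $t_0(\D)$. This lower bound is the same for every $f$, so we can average over $f$.

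We next bound the conservativeness of the procedure. Assume from now on that $\mu_f>0$ for all $f\in\F$. Let
\[
R_f(t)=\frac{\E[f(X)\One{s(X,Y)>t}\mid f]}{\mu_f},\qquad \rho(t)=\|R_f(t)\|_k,
\]
so that $\rho(t)$ is the norm attained by the fixed set $C_t$. Define
\[
\kappa=\sup_x\Big(\int\frac{f(x)}{\mu_f^k}\,\Pi(df)\Big)^{1/k},\quad
\kappa_1=\sup_x\int\frac{f(x)}{\mu_f}\,\Pi(df),\quad
\eta_n=\big\|e^{-n\mu_f/(8k)}\big\|_k,\quad
\lambda_n=\Big\|\frac{k}{n\mu_f}\Big\|_k .
\]
Here $\kappa$ and $\kappa_1$ measure the influence of one observation, and $\eta_n$ accounts for functions that accept too few points. Put $\epsilon_n=k\kappa/n+\eta_n$ for integer $k$, and $\epsilon_n=k\kappa/n+\eta_n+\lambda_n$ otherwise. Since $f\le1$ and $e^{-y}\le1/(ey)$, we always have $\epsilon_n\le5\lambda_n$.

\begin{theorem}\label{thm:tight}
Algorithm~\ref{alg:main} satisfies the following.
\begin{enumerate}
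\item[(a)] For every $t\in\R$, $\PP\{\hat t>t\}\le\big((\rho(t)+18\epsilon_n)/\alpha\big)^k$. In particular, $\PP\{\hat t=\infty\}\le(18\epsilon_n/\alpha)^k$.
\item[(b)] If $s(X,Y)$ has a continuous distribution, then $\alpha-42\epsilon_n\le\|\ba_\D(f)\|_k\le\alpha$.
\item[(c)] If in addition $k$ is an integer, then $\|\ba_\D(f)\|_k^k\ge\alpha^k-12k^3\kappa_1/n-(3\eta_n)^k$.
\end{enumerate}
\end{theorem}

\begin{remark}[Local coverage]
Let $P_X$ have a density bounded away from zero on $[0,1]^p$, and let $f$ be the indicator of a ball of radius $r\le1$ with a uniformly drawn center. Then $\mu_f\gtrsim r^p$, and $\kappa_1$ is bounded uniformly in $r$. For fixed integer $k$, part (c) gives $\|\ba_\D(f)\|_k^k=\alpha^k-O(1/n)$ once $nr^p$ exceeds a large multiple of $\log n$. By comparison, if the density is also bounded above, all weights in \eqref{eq:LR} vanish with probability $1-O(nr^{kp})$.
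\end{remark}

\begin{remark}[Tail bounds]
By Markov's inequality, $\PP\{\ba_\D(f)\ge e^{\xi}\alpha\}\le e^{-k\xi}$ for $\xi>0$. Failure probability $\delta$ thus calls for $k\approx\xi^{-1}\log(1/\delta)$. The sample size needed for a finite set grows logarithmically in $1/\delta$ for Algorithm~\ref{alg:main}, and polynomially for \eqref{eq:LR}.
\end{remark}

\subsection{Computation and extensions}\label{sec:comp}

\paragraph{An explicit rule.}
The supremum in \eqref{eq:H} can be costly. By monotonicity of $h$, it is bounded by
\begin{equation}\label{eq:explicit}
\bar H_j(d)=\int\E_A\,h\big(U_f+j,(V_f-j)_+\big)\,\Pi(df).
\end{equation}
Using $\bar H_K$ in Algorithm~\ref{alg:main} is therefore valid. Parts (a) and (b) of Theorem~\ref{thm:tight} then hold with $5\lambda_n$ in place of $\epsilon_n$ (Appendix~\ref{app:tight}). For $k=2$, the rule compares $\alpha^2$ with the average of $\min\{1,(U_f+1)(U_f+2)/(N_f(N_f-1))\}$, read as one when $N_f<2$. The average $\E_A$ can be replaced by a single draw: append an independent uniform variable $\xi_i$ to each feature, and use the functions $(x,\xi)\mapsto\One{\xi\le f(x)}$, which have the same weighted miscoverage rates.

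\paragraph{Procedure with sampled functions.}
Suppose only i.i.d.\ draws $f_1,\dots,f_m$ from $\Pi$ are available, independent of $\D$. Replace the integral in \eqref{eq:explicit} by $(1+\sum_{i=1}^m\bar h_i)/(m+1)$, where $\bar h_i$ is its integrand at $f_i$. The resulting threshold is at least that of Algorithm~\ref{alg:main} run with the empirical distribution of $f_1,\dots,f_m,f$. The latter threshold is symmetric in these functions, so Theorem~\ref{thm:valid} and exchangeability give \eqref{eq:target}. A finite threshold requires $m+1\ge\alpha^{-k}$, but these are draws of functions and use no labeled data.

\section{The optimal sample size}

In this section $\Y=\R$. A procedure may be randomized and may output arbitrary measurable sets. It uses $n$ observations in total and does not see the function $f$ on which it is evaluated.

\subsection{A finite-sample lower bound}
\begin{theorem}\label{thm:lower}
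Every valid procedure satisfies, for every $P$ and every $x\in\X$,
\[
\PP\{|\ch(x)|<\infty\}\le\Big(\frac{e\alpha}{\Delta_n(x)}\Big)^k,\qquad\text{where }
\Delta_n(x)=\Big\|\frac{kf(x)}{n\mu_f+kf(x)}\Big\|_k .
\]
\end{theorem}

For any class of indicators with $n\mu_f\ge k$, we have $\sup_x\Delta_n(x)\ge k\kappa/(2n)$. Thus the term $k\kappa/n$ in Theorem~\ref{thm:tight}(a) has the right order for each such class and each $P$. In terms of the smallest mean, we obtain the following.

\begin{corollary}\label{cor:minimax}
If $\mu_f\ge\mu$ for all $f$ and $n\ge180k/(\alpha\mu)$, then Algorithm~\ref{alg:main} and its explicit version have $\PP\{\hat t=\infty\}\le2^{-k}$. Conversely, let $\alpha\le1/10$, let $\Pi$ be a point mass at $\mathbbm 1_G$ with $P_X(G)=\mu$, and let $n\le k/(12\alpha\mu)$. Then every valid procedure has $\PP\{|\ch(x)|<\infty\}\le2^{-k}$ at every $x\in G$.
\end{corollary}

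\subsection{The sharp constant}
Fix $P$ and $\Pi$, and let $\mathcal N_\theta$ be the set of mixtures $(1-\theta)P+\theta P'$ with $P'$ arbitrary. We call a sequence of procedures \emph{informative near $P$} if, for some $\theta>0$,
\[
\sup_{Q\in\mathcal N_\theta}\ \sup_{x\in\X}\ \PP_Q\{|\ch(x)|=\infty\}\longrightarrow0\qquad\text{as }n\to\infty .
\]
Let $\kappa_*=\sup_x\|f(x)/\mu_f\|_k$. This is at most $\kappa$, with equality for indicators.

\begin{theorem}\label{thm:sharp}
Suppose $\inf_f\mu_f>0$. Let $k\ge1$ be fixed, and let $n\to\infty$ with $\alpha=c/n$.
\begin{enumerate}
\item[(a)] If $c<\Gamma(k+1)^{1/k}\kappa_*$, no sequence of valid procedures is informative near $P$.
\item[(b)] If $c>\Gamma(k+1)^{1/k}\kappa_*$, such a sequence exists. For integer $k$, Algorithm~\ref{alg:main} is one, with any fixed score whose sets $C_t(x)$, $t\in\R$, have finite measure.
\end{enumerate}
\end{theorem}

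For $k=1$ and $f\equiv1$, this recovers the requirement $n\approx1/\alpha$ of split conformal prediction. For large $k$, the critical sample size is about $k\kappa_*/(e\alpha)$. For integer $k$, Algorithm~\ref{alg:main} reaches it without knowing the means $\mu_f$, although the lower bound also applies to procedures designed for $P$.

\subsection{Illustration}
When $f\equiv1$ and $k$ is an integer, Algorithm~\ref{alg:main} has a finite threshold exactly when $\binom nk\ge\alpha^{-k}$, while \eqref{eq:LR} requires $\lfloor n/k\rfloor\ge\alpha^{-k}$. At $\alpha=0.1$, the smallest such sample sizes are as follows.
\begin{center}
\begin{tabular}{lrrrr}
\hline
 & $k=2$ & $k=3$ & $k=5$ & $k=10$\\ \hline
\citet{leeren2025} & $200$ & $3{,}000$ & $500{,}000$ & $10^{11}$\\
Algorithm~\ref{alg:main} & $15$ & $20$ & $29$ & $50$\\ \hline
\end{tabular}
\end{center}

\section{Discussion}
The $L^k$-coverage criterion can be met with its true normalization, at a sample size linear in $k$. Some questions remain open. We do not know whether the term $\eta_n$ in Theorem~\ref{thm:tight} is needed when most functions accept only a few points. For noninteger $k$, Algorithm~\ref{alg:main} has the optimal minimax order, but our proof of the sharp constant uses a different procedure, designed for $P$. Finally, the bounds involving $\kappa$, $\kappa_1$ and $\kappa_*$ concern the supremum in \eqref{eq:H}, and a fast rule with the same accuracy would be useful.

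\appendix

\section{Properties of the moment estimator}

Let $g_N(r)=\E\,h(B,N-B)$ for $B\sim\Bin(N,r)$. In particular, $g_0\equiv1$.

\begin{lemma}\label{lem:h}
\begin{enumerate}
\item[(a)] If $N=u+v\ge1$, then $(u-k+1)/N\le h(u,v)^{1/k}\le u/N$.
\item[(b)] If $N=u+v\ge1$, $u'\le u+a$ and $v'\ge v-b$ for integers $a,b\ge0$, then
\[
h(u',v')^{1/k}\le h(u,v)^{1/k}+\frac{a+b+(k-1)\One{a+b\ge1}}{N}.
\]
\item[(c)] For all $N\ge0$ and $r\in[0,1]$, $g_N(r)\ge r^k$. If $N>k$, then $g_N(r)-r^k\le(k/N)^k$, and this difference is zero for integer $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Bernoulli's inequality gives $(1-k/l)_+\le(1-1/l)^k$, and the product telescopes to the upper bound. The lower bound is trivial if $u\le k-1$. Otherwise every $l$ in \eqref{eq:h} exceeds $k$, and
\[
1-\frac kl=\Big(1+\frac k{l-k}\Big)^{-1}\ge\Big(\frac{l-k}{l-k+1}\Big)^k .
\]
Hence $h(u,v)^{1/k}\ge(u-k+1)/(N-k+1)\ge(u-k+1)/N$.

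(b) If $a+b=0$, use monotonicity. Otherwise, by (a), it suffices to show $h(u',v')^{1/k}\le(u+a+b)/N$. If $v\le b$, the right side is at least one. If $v>b$, then
\[
h(u',v')^{1/k}\le h(u+a,v-b)^{1/k}\le\frac{u+a}{N+a-b}\le\frac{u+a+b}{N}.
\]

(c) If $N\le k$, then $g_N(r)=r^N\ge r^k$. Let $N>k$. As $g_N(0)=0$, we may take $r>0$. Put $J=N-\lfloor k\rfloor$. We have
\[
\binom Nj h(N-j,j)=\frac1{j!}\prod_{i=0}^{j-1}(N-k-i)_+,
\]
which equals $\binom{N-k}j$ for $j\le J$ and zero for $j>J$. Therefore $g_N(r)=r^kT_J$, where
\[
T_i=\sum_{j=0}^i\binom{N-k}jr^{N-k-j}(1-r)^j
\]
is the Taylor polynomial of degree $i$ of $y^{N-k}$ at $r$, evaluated at $y=1$. Since $\binom{N-k}J>0\ge\binom{N-k}{J+1}$, the Lagrange remainder gives $T_{J-1}\le1\le T_J$. For integer $k$, $T_J=1$. In general,
\[
0\le g_N(r)-r^k\le r^k(T_J-T_{J-1})\le h(\lfloor k\rfloor,J)\le(k/N)^k. \qedhere
\]
\end{proof}

The next lemma extends the exchange of $k$ points to real $k$. We treat samples as multisets.

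\begin{lemma}\label{lem:coupling}
Let $\nu$ be the law of a pair $(W,Z)$, with $W$ uniform on $(0,1)$ and $Z$ in a standard Borel space, and let $N\ge1$. There is a coupling of two samples $\mathbf Z,\mathbf Z'$, each consisting of $N$ i.i.d.\ draws from $\nu$, and a rank $L\in[N]$ such that:
\begin{enumerate}
\item[(i)] $L$ is independent of $\mathbf Z$, and $\PP\{L\le u\}=h(u,N-u)$ for $0\le u\le N$;
\item[(ii)] the $L$-th smallest first coordinate $M$ in $\mathbf Z$ is independent of $\mathbf Z'$;
\item[(iii)] the two samples have at least $N-K$ points in common.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $h(0,N)=0$ and $h(N,0)=1$, (i) specifies a law, with $\PP\{L=l\}=\min(1,k/l)\,h(l,N-l)$. Let $(\mathbf Z,L)$ be as in (i). The density of the $l$-th uniform order statistic shows that
\[
\PP\{L=l\mid M=w\}\propto\psi(l)\binom Nlw^l(1-w)^{N-l},\qquad\psi(l)=\min(l,k)\,h(l,N-l),\quad 0\le l\le N.
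\]
Reweighting a law by a nondecreasing function makes it stochastically larger. As $\psi$ is nondecreasing, the conditional law of $L$ dominates $\Bin(N,w)$.

We claim that it is dominated by $K+\Bin(N,w)$. This is clear if $N\le K$. If $N>K$, the law of $K+\Bin(N-K,w)$ is $\Bin(N,w)$ reweighted by $\binom lK$. For $K\le l\le N$ we have $\psi(l)>0$, and for $K<l\le N$,
\[
\frac{\psi(l)}{\psi(l-1)}=\frac l{l-k}\le\frac l{l-K}=\binom lK\Big/\binom{l-1}K .
\]
So $\binom lK/\psi(l)$, read as zero for $l<K$, is nondecreasing. Thus $K+\Bin(N-K,w)$ dominates the conditional law of $L$, which proves the claim.

Now draw $M$ from its marginal law. Given $M=w$, use one uniform variable and the two quantile functions to draw $L$ from its conditional law and $L'\sim\Bin(N,w)$. The two comparisons give $L'\le L\le L'+K$. Given $M=w$, and independently of $(L,L')$ and of each other, draw i.i.d.\ sequences $(\zeta_i^-)$ from $\nu(\cdot\mid W<w)$ and $(\zeta_i^+)$ from $\nu(\cdot\mid W>w)$, and a point $\zeta^0$ from $\nu(\cdot\mid W=w)$. Set
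\[
\mathbf Z=\{\zeta^-_1,\dots,\zeta^-_{L-1},\zeta^0,\zeta^+_1,\dots,\zeta^+_{N-L}\},\qquad
\mathbf Z'=\{\zeta^-_1,\dots,\zeta^-_{L'},\zeta^+_1,\dots,\zeta^+_{N-L'}\}.
\]
By the conditional law of an i.i.d.\ sample given an order statistic, $(\mathbf Z,L)$ has the joint law in (i). Given $M=w$, $\mathbf Z'$ is an i.i.d.\ sample from $\nu$, whatever $w$ is. This proves (ii). The samples share $\min(L-1,L')+N-L=N-\max(1,L-L')\ge N-K$ points.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:valid}}\label{app:valid}
The thresholds $t_j$ are symmetric in the observations. If $\D$ and $\D'$ differ in at most $K$ observations, then $H(\D_t)\le H_K(\D'_t)\le H_{2K}(\D_t)$ for all $t$. Hence
\begin{equation}\label{eq:nest}
t_0(\D)\le t_K(\D')\le t_{2K}(\D).
\end{equation}

Fix $f$ with $\mu_f>0$, draw the acceptance indicators, and let $h_f(t)$ be $h(U_f,V_f)$ computed from $\D_t$. Let $\mathcal G$ be generated by these indicators and the rejected observations. Given $\mathcal G$, the $N=N_f$ accepted observations are i.i.d.\ from $f(x)P(dx,dy)/\mu_f$, and their scores have survival function $R_f$. Attach to each of them the variable
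\[
W_i=R_f(S_i)+\xi_i\big(R_f(S_i-)-R_f(S_i)\big),
\]
where the $\xi_i$ are independent uniforms. Then $W_i$ is uniform, and almost surely $S_i=\inf\{t:R_f(t)\le W_i\}$. Consequently, almost surely,
\begin{equation}\label{eq:pit}
S_i>t\iff W_i<R_f(t)\qquad\text{for all }t\in\R\cup\{\infty\}.
\end{equation}

Suppose $N\ge1$. Apply Lemma~\ref{lem:coupling} conditionally on $\mathcal G$, and add the rejected observations to $\mathbf Z$ and $\mathbf Z'$ to form $\D$ and $\D'$. By (i), $\PP\{M<r\mid\mathcal G\}=g_N(r)$. Since $\D'$ has the same conditional law as $\D$, (ii) gives
\[
\PP\{M<R_f(t_K(\D'))\mid\mathcal G\}=\E[g_N(R_f(\hat t\,))\mid\mathcal G].
\]
By \eqref{eq:pit}, $M<R_f(t_j(\D))$ holds exactly when at least $L$ accepted scores in $\D$ exceed $t_j(\D)$. So (i) gives
\[
\PP\{M<R_f(t_j(\D))\mid\mathcal G\}=\E[h_f(t_j(\D))\mid\mathcal G].
\]
As $R_f$ is nonincreasing, (iii) and \eqref{eq:nest} now yield
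\begin{equation}\label{eq:sandwich}
\E[h_f(t_{2K})\mid\mathcal G]\le\E[g_N(R_f(\hat t\,))\mid\mathcal G]\le\E[h_f(t_0)\mid\mathcal G],
\end{equation}
where $t_j=t_j(\D)$. This also holds for $N=0$, when all three terms equal one.

If $N\ge1$, then $h_f(\infty)=h(0,N)=0$, so \eqref{eq:sandwich} and Lemma~\ref{lem:h}(c) give
\[
\E[R_f(\hat t\,)^k\mid\mathcal G]\le\E[h_f(t_0)\One{t_0<\infty}\mid\mathcal G].
\]
If $N=0$, the same inequality holds because $h_f\equiv1$ and $R_f(\hat t\,)\le\One{\hat t<\infty}\le\One{t_0<\infty}$. Take expectations and integrate over $f$, noting that functions with $\mu_f=0$ contribute nothing on the left. Since $t_0$ depends on neither $f$ nor the acceptance indicators,
\[
\|\ba_\D(f)\|_k^k\le\E\big[H(\D_{t_0})\One{t_0<\infty}\big]\le\alpha^k .
\]
A larger threshold only decreases each $R_f$. \qed

\subsection{Proof of Theorem~\ref{thm:tight}}\label{app:tight}

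\paragraph{Effect of replacements.}
Let $\Lambda=\int\PP_A\{N_f\le n\mu_f/2\}\,\Pi(df)$, a function of the calibration features. Given $f$, $N_f\sim\Bin(n,\mu_f)$, so the Chernoff bound gives $\E\Lambda\le\int e^{-n\mu_f/8}\,\Pi(df)=\eta_n^k$. We claim that, for all $j\ge1$ and $t\le\infty$,
\begin{align}
H_j(\D_t)^{1/k}&\le H(\D_t)^{1/k}+2(4j+k)\kappa/n+\Lambda^{1/k},\label{eq:sens}\\
H_j(\D_t)&\le H(\D_t)+4jk^2\kappa_1/n+\Lambda.\label{eq:sens2}
\end{align}
Fix $d'$ differing from $\D_t$ in at most $j$ entries, and use the same acceptance indicators at the unchanged entries. Let $J$ count the acceptances among the removed and inserted entries, of which there are at most $2j$. Write $h$ and $h'$ for the values of $h(U_f,V_f)$ on $\D_t$ and $d'$. On the event $N_f>n\mu_f/2$, Lemma~\ref{lem:h}(b) gives
\begin{equation}\label{eq:point}
(h')^{1/k}\le h^{1/k}+\frac{2\,(J+(k-1)\One{J\ge1})}{n\mu_f},
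\end{equation}
and on its complement $h'\le1$. Take $L^k$-norms over $f$ and the acceptance indicators, with $\D$ fixed. The norm of $J/\mu_f$ is at most $2j\kappa$. By a union bound, the norm of $\One{J\ge1}/\mu_f$ is at most $(2j)^{1/k}\kappa$. Also $(k-1)(2j)^{1/k}\le(k-1)(1+2j/k)\le k+2j$. Minkowski's inequality and a supremum over $d'$ give \eqref{eq:sens}.

Since $y\mapsto y^k$ is increasing and $k$-Lipschitz on $[0,1]$, \eqref{eq:point} also implies $h'\le h+2k^2J/(n\mu_f)$ on the same event. Averaging gives \eqref{eq:sens2}.

\paragraph{Bias.}
Let $\beta=\E\sup_r(g_{N_f}(r)-r^k)$, where the expectation includes $f\sim\Pi$. Given $f$, the event $N_f\le\max(k,n\mu_f/2)$ has probability at most $e^{k/4-n\mu_f/8}$. This is the Chernoff bound if $n\mu_f\ge2k$, and is trivial otherwise. Applying Lemma~\ref{lem:h}(c) off this event, we get
\begin{equation}\label{eq:bias}
\beta\le e^{k/4}\eta_n^k\quad(k\in\N),\qquad \beta\le e^{k/4}\eta_n^k+(2\lambda_n)^k\quad(k\notin\N).
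\end{equation}

\paragraph{Part (a).}
For fixed $t$, $\E H(\D_t)=\E\,g_{N_f}(R_f(t))\le\rho(t)^k+\beta$. By \eqref{eq:sens} with $j=K\le2k$, and by \eqref{eq:bias},
\[
\big(\E H_K(\D_t)\big)^{1/k}\le\rho(t)+\beta^{1/k}+18k\kappa/n+\eta_n\le\rho(t)+18\epsilon_n .
\]
Since $\hat t>t$ exactly when $H_K(\D_t)>\alpha^k$, Markov's inequality gives the first claim. Letting $t\to\infty$ gives the second.

\paragraph{Parts (b) and (c).}
Put $\tau=t_{2K}(\D)$. The left inequality in \eqref{eq:sandwich} gives
\[
\E H(\D_\tau)\le\|\ba_\D(f)\|_k^k+\beta .
\]
Almost surely the scores are distinct, and then $H_{2K+1}(\D_\tau)>\alpha^k$. Indeed, if $\tau=\infty$, then already $H_{2K}(\D_\tau)>\alpha^k$. If $\tau<\infty$, then for $t$ just below $\tau$ we have $H_{2K}(\D_t)>\alpha^k$, and $\D_t$ differs from $\D_\tau$ in one entry. Apply \eqref{eq:sens} with $j=2K+1\le5k$ and take $L^k$-norms over $\D$:
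\[
\alpha\le\|\ba_\D(f)\|_k+\beta^{1/k}+42k\kappa/n+\eta_n\le\|\ba_\D(f)\|_k+42\epsilon_n .
\]
For integer $k$, apply \eqref{eq:sens2} with $j=2k+1\le3k$ instead, and use $1+e^{k/4}\le3^k$. This gives (c).

\paragraph{The explicit rule.}
We have $\bar H_0=H$, and $\bar H_j(d')\le\bar H_{j+i}(d)$ whenever $d$ and $d'$ differ in at most $i$ entries. Thus \eqref{eq:nest} and \eqref{eq:sandwich} hold for the thresholds defined by $\bar H_j$. Lemma~\ref{lem:h}(b) with $a=b=j$ gives \eqref{eq:sens} for $\bar H_j$, with $\|1/\mu_f\|_k$ in place of $\kappa$. The proofs of (a) and (b) then apply with $k\kappa/n$ replaced by $\lambda_n$, and $2\lambda_n+\eta_n\le5\lambda_n$. \qed

\subsection{Proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor:minimax}}
Let $\varepsilon=k/(n+k)$ and $Q=(1-\varepsilon)P+\varepsilon(\delta_x\otimes\text{Unif}[0,T])$. Under $Q$, the $f$-weighted miscoverage rate of any prediction set is at least
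\[
\frac{kf(x)}{n\mu_f+kf(x)}\Big(1-\frac{|\ch(x)|}T\Big)_+ ,
\]
where $\mu_f$ refers to $P$. Moreover, $Q^n\ge(1-\varepsilon)^nP^n\ge e^{-k}P^n$ as measures. Validity under $Q$ therefore gives
\[
\alpha^k\ge e^{-k}\Delta_n(x)^k\,\E_P\big[(1-|\ch(x)|/T)_+^k\big].
\]
Letting $T\to\infty$ proves the theorem.

For the first claim of the corollary, use Theorem~\ref{thm:tight}(a) and $18\cdot5\lambda_n\le90k/(n\mu)\le\alpha/2$. For the second, $\Delta_n(x)=k/(n\mu+k)$ on $G$, so $e\alpha/\Delta_n(x)\le e(1/12+1/10)<1/2$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
Throughout, $\mu_f$ refers to $P$, and $\mu_f^Q$ is the mean of $f$ under $Q$.

\paragraph{Part (a).}
Take a valid sequence that is informative near $P$, with radius $\theta$, and let $\delta_n\to0$ be the supremum in the definition. Fix $x\in\X$, $a>0$ and $L\in\N$. Put $\varepsilon=a/n$, with $n$ so large that $\varepsilon<\theta$. For scales $T_1\le\dots\le T_L$ to be chosen, let
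\[
Q=(1-\varepsilon)P+\frac\varepsilon L\sum_{j=1}^L\delta_x\otimes\text{Unif}[0,T_j].
\]
Label each observation by its mixture component, with label $0$ for $P$, and let $J$ be the largest label in the sample. Given $J\le j$, the sample is i.i.d.\ from a distribution $Q_j\in\mathcal N_\theta$ that depends only on $T_1,\dots,T_j$. We can therefore choose the scales recursively so that
\[
\PP_{Q_j}\{|\ch(x)|>T_{j+1}/n\}\le\delta_n+1/n,\qquad j=0,\dots,L-1.
\]
The events $E_j=\{J=j,\ |\ch(x)|\le T_{j+1}/n\}$ are disjoint, and $\PP_Q(E_j)\ge\PP\{J=j\}-\delta_n-1/n$. On $E_j$, the set misses a draw from any component above $j$ with probability at least $1-1/n$. Its $f$-weighted miscoverage rate under $Q$ is then at least $(1-1/n)\,\varepsilon(1-j/L)f(x)/(\mu_f+\varepsilon)$. Validity gives
\[
c^k\ge(1-1/n)^k\,\Big\|\frac{f(x)}{\mu_f+\varepsilon}\Big\|_k^k\ \sum_{j=0}^{L-1}\PP_Q(E_j)\big(a(1-j/L)\big)^k .
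\]
As $n\to\infty$, $\PP\{J\le j\}=(1-\varepsilon(1-j/L))^n\to e^{-a(1-j/L)}$. Thus $a(1-J/L)$ converges in law to $\min(\mathcal E,a)$ rounded down to a multiple of $a/L$, where $\mathcal E$ is standard exponential. Let $n\to\infty$, then $L\to\infty$, then $a\to\infty$. Since $\E\,\mathcal E^k=\Gamma(k+1)$, we obtain $c^k\ge\Gamma(k+1)\|f(x)/\mu_f\|_k^k$. Taking the supremum over $x$ proves (a).

\paragraph{Part (b): preliminaries.}
Choose $\theta\in(0,1)$ such that
\[
\zeta=c^k-\Gamma(k+1)\kappa_*^k(1-\theta)^{-3k}>0 .
\]
Let $F_f=\{N_f\le(1-\theta)^2n\mu_f\}$ and $\Lambda_\theta=\int\PP_A(F_f)\,\Pi(df)$. Since $\inf_f\mu_f>0$, Hoeffding's inequality gives $b>0$ such that, for all $f$, $n$ and $Q$,
\begin{equation}\label{eq:hoeff}
\PP_Q(F_f)\le e^{-bn}\ \text{ if }\mu_f^Q\ge(1-\theta)\mu_f,\qquad
\PP_Q(F_f^c)\le e^{-bn}\ \text{ if }\mu_f^Q<(1-\theta)^3\mu_f .
\end{equation}
The first case covers every $Q\in\mathcal N_\theta$. By Markov's inequality, the event $\Omega_n=\{\Lambda_\theta\le n^{-k-1}\}$ has probability tending to one, uniformly over $\mathcal N_\theta$. Let $S_{\max}=\max_iS_i$.

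\paragraph{Part (b): integer $k$.}
All marks in $\D_{S_{\max}}$ are zero. Replace at most $k$ entries, and let $U',V'$ be the new counts. For large $n$, on $F_f^c$ we have $V'\ge N_f-k\ge(1-\theta)^3n\mu_f>0$. For $v\ge1$, $h(u,v)=0$ if $u<k$, and $h(k,v)=\binom{v+k}k^{-1}\le k!/v^k$. Also, $U'=k$ requires that $k$ entries are inserted, at features $x_1',\dots,x_k'$ say, and that all are accepted. By H\"older's inequality,
\[
H_k(\D_{S_{\max}})\le\frac{k!}{((1-\theta)^3n)^k}\sup_{x_1',\dots,x_k'}\int\prod_{j=1}^k\frac{f(x_j')}{\mu_f}\,\Pi(df)+\Lambda_\theta
\le\frac{c^k-\zeta}{n^k}+\Lambda_\theta .
\]
On $\Omega_n$, this is at most $\alpha^k$ for large $n$, so $\hat t\le S_{\max}<\infty$. Validity is Theorem~\ref{thm:valid}.

\paragraph{Part (b): real $k$.}
Take $s(x,y)=|y|$, and output $C_{S_{\max}}$ on $\Omega_n$ and $\R$ otherwise. This is informative near $P$. To check validity, let $Q$ be arbitrary and put $\F_0=\{f:\mu_f^Q<(1-\theta)^3\mu_f\}$.

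By Minkowski's integral inequality, the $L^k(\Pi)$-norm of the weighted miscoverage rate over $f\notin\F_0$ is at most $(1-\theta)^{-3}\kappa_*\,q$, where $q=Q\{(x,y):s(x,y)>S_{\max}\}$. Since $\PP_Q\{q>r\}\le(1-r)^n\le e^{-nr}$ for $r\in[0,1]$, we have $\E_Q\,q^k\le\Gamma(k+1)n^{-k}$. These functions thus contribute at most $(c^k-\zeta)n^{-k}$ to the $k$-th moment.

The functions in $\F_0$ contribute at most $\Pi(\F_0)\PP_Q(\Omega_n)$. As $\Pi(\F_0)\le\Lambda_\theta+\int_{\F_0}\PP_A(F_f^c)\,\Pi(df)$, this is at most $n^{-k-1}+e^{-bn}$ by \eqref{eq:hoeff}. The total is at most $(c/n)^k$ for all $n$ beyond a bound that does not depend on $Q$. For smaller $n$, output $\R$. \qed

\subsection{Proof of Proposition~\ref{prop:LR}}
(a) All normalizing factors in \eqref{eq:LR} are equal and cancel. A finite threshold therefore requires $\sum_{i=1}^m\prod_{j\in I_i}f(X_j)\ge\alpha^{-k}$. The left side has mean $m\mu_f^k$, and Markov's inequality applies.

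(b) Let $\Pi$ put mass $p<1$ on $\mathbbm 1_G$ and mass $1-p$ on the constant function $1$. Take $P_X(G)=\varepsilon>0$, $Y=\mathbbm 1_G(X)$ and $s(x,y)=|y|$. With probability tending to one as $\varepsilon\to0$, no training or calibration feature lies in $G$. On this event all scores are zero, $\gamma(1)=1$, $\gamma(\mathbbm 1_G)^{-2}=m'+1$, and $w_i=\One{f_i\equiv1}$. The threshold is then zero whenever $\alpha^2\sum_iw_i\ge m'+1$, in which case $\ba_\D(\mathbbm 1_G)=1$. Hence
\[
\liminf_{\varepsilon\to0}\|\ba_\D(f)\|_2^2\ge p\,\PP\{\Bin(m,1-p)\ge(m'+1)/\alpha^2\}.
\]
Let $n\to\infty$ and then $p\to1$. \qed

\end{document}
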